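\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Finf}{\mathbb{F}_q^{\infty}}
\newcommand{\rad}{\operatorname{rad}}
\begin{document}
\title{The sharp Fourier dimension threshold for three-term arithmetic progressions in $\mathbb{F}_q^{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact subset of $\Finf$ of Fourier dimension greater than $2c/(1+c)$ contains a three-term arithmetic progression, where $c$ is the cap set exponent of $\F$, and we construct a Salem set of dimension exactly $2c/(1+c)$ that contains none. We also find the sharp trade-off between a ball condition and Fourier decay. For $q \geq 5$, even Fourier dimension $1$ does not force a four-term progression.
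\end{abstract}

\section{Introduction}
Let $q$ be an odd prime. Call a set \emph{progression-free} if it contains no triple $x-a,\ x,\ x+a$ with $a \neq 0$, and let $r(n)$ be the largest size of a progression-free subset of $\F^n$. Products of progression-free sets are progression-free, so by Fekete's lemma the \emph{cap set exponent}
\[
c = c_q := \lim_{n \to \infty} \frac{\log_q r(n)}{n}
\]
exists, and $r(n) \leq q^{cn}$ for every $n$. Ellenberg and Gijswijt \cite{EG} proved that
\begin{equation}\label{EGbound}
q^{c} \leq \min_{0<y<1} \frac{1+y+\cdots+y^{q-1}}{y^{(q-1)/3}} < q,
\end{equation}
so $c<1$. On the other hand $c \geq 2/3$, because $\{(x,y,x^2-\lambda y^2)\} \subset \F^3$ is progression-free when $\lambda$ is not a square.

This paper concerns the corresponding problem in the compact group $\Finf$ of infinite sequences over $\F$. Here Hausdorff dimension says nothing about progressions: Fraser \cite{Fraser18}, adapting an idea of Keleti \cite{Keleti}, found progression-free sets of full dimension. On the real line, \L aba and Pramanik \cite{LP} obtained progressions from a ball condition together with Fourier decay, under restrictions on the constants involved. Shmerkin \cite{Shmerkin} then used Behrend's sets to build a progression-free subset of $\mathbb{R}$ of Fourier dimension $1$.

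Fraser \cite{Fraser} showed that \eqref{EGbound} rules out such an example in $\Finf$. He proved that for each $\beta \in (2/3,1)$ there is some $\alpha<1$ for which conditions 1 and 2 below force a progression. He deduced that a set whose Fourier dimension is close enough to $1$ contains a progression. We know of no later improvement. We will remove the restriction on $\beta$ and find the optimal relation between the exponents.

\begin{mythm}\label{mainthm}
Let $q$ be an odd prime, and let $\alpha, \beta \in (0,1]$ satisfy
\begin{equation}\label{critical}
\beta > \frac{2c}{1-c}\,(1-\alpha).
\end{equation}
Let $E \subset \Finf$ be a compact set supporting a probability measure $\mu$ with the following properties, for some constants $C_1$ and $C_2$:
\begin{enumerate}
\item There is a Borel set $E' \subset E$ with $\mu(E')>0$ such that $\mu(E' \cap B) \leq C_1 \rad(B)^{\alpha}$ for every ball $B$.
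\item $|\hat\mu(\xi)| \leq C_2 |\xi|^{-\beta/2}$ for every $\xi \neq 0$.
\end{enumerate}
Then $E$ contains a nontrivial three-term arithmetic progression.
\end{mythm}

The line in \eqref{critical} meets the diagonal $\alpha = \beta$ at
\[
s_q := \frac{2c}{1+c}.
\]
Our second result shows that this line cannot be lowered at any $\alpha \in [s_q,1)$.

\begin{mythm}\label{sharpthm}
Let $s_q \leq \alpha < 1$ and $\beta = \frac{2c}{1-c}(1-\alpha)$. There is a compact progression-free set $E \subset \Finf$ of Hausdorff dimension $\alpha$ supporting a probability measure $\mu$ such that, for every $\epsilon>0$,
\[
\mu(B) \leq C_\epsilon \rad(B)^{\alpha - \epsilon}
\qquad \text{and} \qquad
|\hat\mu(\xi)| \leq C_\epsilon |\xi|^{-(\beta-\epsilon)/2}
\]
for all balls $B$ and all $\xi \neq 0$.
\end{mythm}

\begin{mycor}\label{threshold}
Every compact subset of $\Finf$ of Fourier dimension greater than $s_q$ contains a nontrivial three-term arithmetic progression. There is a compact progression-free set whose Fourier and Hausdorff dimensions both equal $s_q$.
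\end{mycor}

Thus, for $\alpha,\beta \in (0,1)$, conditions 1 and 2 force a progression when $\beta$ is greater than $\min\{s_q, \frac{2c}{1-c}(1-\alpha)\}$, and fail to do so when $\beta$ is less than this number. Shmerkin's construction might suggest that the threshold is $c$ itself, but $s_q$ is strictly larger than $c$.

The value of $c$ is not known. Since $c = s_q/(2-s_q)$, evaluating the threshold numerically is equivalent to finding it. For $q=3$, Tyrrell's bound $3^c \geq 2.218$ \cite{Tyrrell} and \eqref{EGbound} give
\[
0.8406 < s_3 < 0.9597.
\]
The bound $3^c > 2.2292$ in a recent preprint of Lu \cite{Lu} raises the left side to $0.8437$. See \cite{ER} for recent lower bounds on $c$ when $q$ is large.

The construction behind Theorem \ref{sharpthm} also settles the question for longer progressions.

\begin{mythm}\label{fourthm}
For every prime $q \geq 5$ there is a compact subset of $\Finf$ of Fourier dimension $1$ that contains no nontrivial four-term arithmetic progression.
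\end{mythm}

The proof of Theorem \ref{mainthm} follows the plan of \cite{Fraser}: count progressions at one scale, and use Fourier decay to show that some survive at all finer scales. We make both steps lossless. The main new ingredient is the construction in Section \ref{construction}, which shows that nothing more can be gained. We begin by fixing notation.

\section{Fourier Analysis on $\Finf$}
\subsection{The group $\Finf$ and its Fourier transform}
Our conventions are those of \cite{Fraser}, except that we number the coordinates of $x = (x_1,x_2,\ldots) \in \Finf$ starting from $1$. Let $\pi_d(x) = (x_1,\ldots,x_d)$. The balls of radius $q^{-d}$ are the fibres of $\pi_d$. A frequency is a sequence $\xi = (\xi_1,\xi_2,\ldots)$ over $\F$ with finitely many nonzero terms. We set $|\xi| = q^j$ if the last nonzero term is $\xi_j$, and $|0|=0$. Note that $|-2\xi| = |\xi|$, and that $|\xi+\eta| = |\xi|$ whenever $|\eta|<|\xi|$.

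Write $e_q(t) = \exp(2\pi i t/q)$ and $\xi \cdot x = \sum_j \xi_j x_j$. For a finite positive measure $\sigma$ on $\Finf$, define
\[
\hat\sigma(\xi) = \int e_q(\xi \cdot x)\, d\sigma(x),
\qquad
\sigma_d(y) = \sigma(\pi_d^{-1}(y)) \quad (y \in \F^d).
\]
The values $\hat\sigma(\xi)$ with $|\xi| \leq q^d$ form the Fourier transform of $\sigma_d$ on $\F^d$. Orthogonality of characters therefore gives
\begin{equation}\label{parseval}
\sum_{|\xi| \leq q^d} |\hat\sigma(\xi)|^2 = q^d \sum_{x \in \F^d} \sigma_d(x)^2
\end{equation}
and, for a second such measure $\tau$,
\begin{equation}\label{Lambda}
\Lambda_d(\sigma,\tau) := q^d \sum_{x,a \in \F^d} \sigma_d(x-a)\tau_d(x)\sigma_d(x+a) = \sum_{|\xi| \leq q^d} \hat\sigma(\xi)^2\, \hat\tau(-2\xi).
\end{equation}

We write $X \lesssim Y$ if $X \leq CY$ for a constant $C$ that may depend on $q$, the exponents and the measures, but not on any scale, ball or frequency. The restriction of $\sigma$ to a ball $B$ is denoted by $\sigma^B$.

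\begin{mylem}\label{localize}
Let $\mu$ be a probability measure satisfying condition 2 of Theorem \ref{mainthm} with $\beta \leq 1$, and let $B$ be a ball of radius $q^{-d}$. Then $\mu(B) \lesssim q^{-\beta d/2}$, and $|\widehat{\mu^B}(\xi)| \leq C_2|\xi|^{-\beta/2}$ whenever $|\xi|>q^d$.
\end{mylem}
\begin{proof}
Fix $b \in B$. Since $1_B(x) = q^{-d}\sum_{|\eta| \leq q^d} e_q(\eta\cdot(x-b))$, we have
\[
|\widehat{\mu^B}(\xi)| \leq q^{-d} \sum_{|\eta| \leq q^d} |\hat\mu(\xi+\eta)|.
\]
If $|\xi|>q^d$, each of the $q^d$ terms is at most $C_2|\xi|^{-\beta/2}$. Taking $\xi=0$ instead gives $\mu(B) \leq q^{-d}\bigl(1 + C_2\sum_{j=1}^d q^{j(1-\beta/2)}\bigr) \lesssim q^{-\beta d/2}$.
\end{proof}

\subsection{Hausdorff and Fourier dimension}
The Fourier dimension $\dim_F E$ of a nonempty compact set $E$ is the supremum of those $\beta \in [0,1]$ for which $E$ supports a probability measure satisfying condition 2. Condition 1 implies $\dim_H E \geq \alpha$, by the mass distribution principle. So the following standard lemma (compare \cite[Section 2.3]{Fraser}) shows that $\dim_F E \leq \dim_H E$. If equality holds, $E$ is called a Salem set.

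\begin{mylem}\label{decayball}
If $0<\alpha<\beta<1$, then condition 2 of Theorem \ref{mainthm} implies condition 1.
\end{mylem}
\begin{proof}
By \eqref{parseval}, $\sum_x \mu_d(x)^2 \lesssim q^{-d}\sum_{j=0}^d q^{j(1-\beta)} \lesssim q^{-\beta d}$. Let $Z_d$ be the union of the balls of radius $q^{-d}$ whose mass exceeds $q^{-\alpha d}$. Then
\[
\mu(Z_d) \leq q^{\alpha d}\sum_x \mu_d(x)^2 \lesssim q^{-(\beta-\alpha)d}.
\]
Hence $E' = E \setminus \bigcup_{d \geq d_0} Z_d$ has positive measure if $d_0$ is large, and condition 1 holds with $C_1 = q^{\alpha d_0}$.
\end{proof}

\section{A sharp Varnavides-type theorem in $\F^d$}
Pohoata and Roche-Newton \cite{PRN} derived a Varnavides-type theorem for $\F^d$ from the removal lemma of Fox and Lov\'asz \cite{FL}, with an exponent expressed through the bound \eqref{EGbound}. Fraser \cite{Fraser} used random planes, following \cite[Exercise 10.1.9]{TV}. We need a version for weights, with the true exponent $c$. It follows from the familiar combination of random sampling and deletion. For $f : \F^d \to [0,1]$, let
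\[
T(f) = q^{-2d}\sum_{x,a \in \F^d} f(x-a)f(x)f(x+a).
\]

\begin{mylem}\label{Varnavides}
Let $f : \F^d \to [0,1]$ have mean $\delta>0$. If $k$ is a positive integer with $\delta q^k \geq 2r(k)$, then $T(f) \geq \frac12 \delta q^{-k}$. Consequently, for some $\kappa>0$ depending only on $q$,
\[
T(f) \geq \kappa\, \delta^{1+\frac{1}{1-c}}.
\]
\end{mylem}
\begin{proof}
Choose $b \in \F^d$ and a linear map $L : \F^k \to \F^d$ independently and uniformly at random. Given these, form $S \subset \F^k$ by including each $v$ independently with probability $f(b+Lv)$. Then $\mathbb{E}|S| = \delta q^k$.

Let $X$ count the pairs $(v,h)$ with $h \neq 0$ and $v-h,v,v+h \in S$. For $h \neq 0$ these three points are distinct, and $(b+Lv,Lh)$ is uniformly distributed on $\F^d \times \F^d$. Thus $\mathbb{E}X \leq q^{2k}T(f)$. Deleting a point of each progression leaves a progression-free set, so $|S|-X \leq r(k)$. Taking expectations,
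\[
q^{2k}T(f) \geq \delta q^k - r(k) \geq \tfrac12\delta q^k.
\]

For the second claim, take the least $k \geq 1$ with $\delta q^{(1-c)k} \geq 2$. Then $\delta q^k \geq 2q^{ck} \geq 2r(k)$, and minimality gives $q^{k-1} \leq (2/\delta)^{1/(1-c)}$.
\end{proof}

\section{Arithmetic Progressions in Subsets of $\Finf$}\label{positive}
In this section we prove Theorem \ref{mainthm}. Let $\nu$ be the restriction of $\mu$ to $E'$, let $K = \mu(E')$, and put
\[
\gamma = \alpha + \beta/2 - 1.
\]
Since $c/(1-c) \geq 1$, the hypothesis \eqref{critical} implies $\gamma>0$.

\subsection{Counting separated approximate progressions}
For $D > d$, define
\[
G_{d,D} = q^D \sum_{\substack{x,a \in \F^D \\ (a_1,\ldots,a_d) \neq 0}} \nu_D(x-a)\mu_D(x)\nu_D(x+a).
\]
It is enough to find one $d$ such that $G_{d,D}>0$ for all $D>d$. Indeed, for each $D$ we then get $x^{(D)},a^{(D)} \in \Finf$ such that $\pi_d(a^{(D)}) \neq 0$ and each of $x^{(D)}$, $x^{(D)} \pm a^{(D)}$ is within $q^{-D}$ of $E$. A subsequence converges to a pair $(x,a)$ with $\pi_d(a) \neq 0$. As $E$ is closed, it contains $x-a$, $x$ and $x+a$.

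The first $d$ coordinates of $a$ vanish exactly when the three points of the progression share a ball of radius $q^{-d}$. With $B$ ranging over these balls, we therefore have
\[
G_{d,D} = \Lambda_D(\nu,\mu) - \sum_B \Lambda_D(\nu^B,\mu^B).
\]
Splitting the frequencies in \eqref{Lambda} at $|\xi| = q^d$ gives
\begin{equation}\label{split}
G_{d,D} = \Lambda_d(\nu,\mu) - S_1 + S_2 - S_3,
\end{equation}
where
\begin{align*}
S_1 &= \sum_B \Lambda_d(\nu^B,\mu^B) = q^d \sum_B \nu(B)^2\mu(B), \\
S_2 &= \sum_{q^d<|\xi| \leq q^D} \hat\nu(\xi)^2\,\hat\mu(-2\xi), \\
S_3 &= \sum_B \sum_{q^d<|\xi| \leq q^D} \widehat{\nu^B}(\xi)^2\,\widehat{\mu^B}(-2\xi).
\end{align*}

\subsection{Estimating the main term}
By condition 1, the function $f = C_1^{-1}q^{\alpha d}\nu_d$ takes values in $[0,1]$. Its mean is
\[
\delta_d = (K/C_1)\, q^{-(1-\alpha)d}.
\]
Since $\mu \geq \nu$, Lemma \ref{Varnavides} yields
\begin{equation}\label{mainterm}
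\Lambda_d(\nu,\mu) \geq \Lambda_d(\nu,\nu) = C_1^3\, q^{3(1-\alpha)d}\,T(f) \gtrsim q^{(1-\alpha)d}\, q^{-\frac{c}{1-c}(1-\alpha)d}.
\end{equation}

\subsection{Estimating the error terms}
As in Roth's argument, we bound two factors in $\ell^2$ and one in $\ell^\infty$. So only the middle measure $\mu$ needs Fourier decay, and only $\nu$ needs a ball condition.

Condition 1 gives $q^j\sum_x \nu_j(x)^2 \leq C_1 q^{(1-\alpha)j}$ for every $j$. Together with the first part of Lemma \ref{localize}, the case $j=d$ gives
\[
S_1 \lesssim q^{(1-\alpha)d}q^{-\beta d/2} = q^{-\gamma d}.
\]
For $j>d$, the functions $(\nu^B)_j$ have disjoint supports and sum to $\nu_j$. Hence \eqref{parseval} gives
\[
\sum_B \sum_{|\xi| \leq q^j} |\widehat{\nu^B}(\xi)|^2 = \sum_{|\xi| \leq q^j} |\hat\nu(\xi)|^2 = q^j\sum_x \nu_j(x)^2 \leq C_1 q^{(1-\alpha)j}.
\]
If $|\xi| = q^j$ with $j>d$, then $|\hat\mu(-2\xi)|$ and $|\widehat{\mu^B}(-2\xi)|$ are at most $C_2q^{-\beta j/2}$, by condition 2 and Lemma \ref{localize}. Summing over $j$, we obtain
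\[
|S_2| + |S_3| \leq 2C_1C_2\sum_{j>d} q^{-\gamma j} \lesssim q^{-\gamma d}.
\]
Combining these bounds with \eqref{split} and \eqref{mainterm}, we find constants $A_1,A_2>0$, independent of $d$ and $D$, such that
\begin{equation}\label{final}
G_{d,D} \geq q^{(1-\alpha)d}\Bigl(A_1\, q^{-\frac{c}{1-c}(1-\alpha)d} - A_2\, q^{-\beta d/2}\Bigr).
\end{equation}
By \eqref{critical}, the right side is positive for large $d$. This proves Theorem \ref{mainthm}. \qed

\section{Progression-Free Sets of Large Fourier Dimension}\label{construction}
Our examples are graphs. We start with a sequence $u$ of free digits and insert \emph{check digits} computed from $u$. As in \cite{Keleti,Fraser18}, a progression that appears at one scale is destroyed at a later one. Each check digit has two parts. The first detects progressions in one block of free digits. The second is a bilinear form pairing the digits before that block with digits after it, and it produces the Fourier decay. The form has zero second difference along any progression whose terms agree before the block, so it does not interfere with the first part.

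\subsection{Inserting check digits}
Suppose we are given integers $1 \leq n_1<n_2<\cdots$, nondecreasing integer sequences $(h_t)$ and $(g_t)$ with
\[
0 \leq h_t \leq g_t, \qquad g_t+h_t \leq n_t,
\]
and arbitrary functions $\psi_t : \F^{g_t} \to \F$. For $u \in \Finf$, define
\begin{equation}\label{check}
w_t(u) = \psi_t(u_1,\ldots,u_{g_t}) + \sum_{s=1}^{h_t} u_s\, u_{n_t+1-s}.
\end{equation}
This depends only on $u_1,\ldots,u_{n_t}$. Let $\Phi(u)$ be the sequence obtained from $u$ by inserting $w_t(u)$ immediately after $u_{n_t}$, for every $t$. Then $w_t(u)$ occupies position $d_t := n_t+t$.

The map $\Phi$ is continuous, so $E = \Phi(\Finf)$ is compact. Let $\mu$ be the image under $\Phi$ of the Haar probability measure. Erasing the check digits is a linear map that inverts $\Phi$. Hence every nontrivial progression in $E$ is the image under $\Phi$ of a nontrivial progression of free digits.

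\begin{mylem}\label{decay}
Let $\xi \neq 0$. If $|\xi| = q^{d_t}$ for some $t$, then $|\hat\mu(\xi)| \leq q^{-h_t}$. Otherwise $\hat\mu(\xi)=0$.
\end{mylem}
\begin{proof}
We have $\hat\mu(\xi) = \int e_q(\xi\cdot\Phi(u))\,du$. If the last nonzero entry of $\xi$ is in the position of a free digit $u_l$, then $\xi\cdot\Phi(u)$ is a nonzero multiple of $u_l$ plus a function of $u_1,\ldots,u_{l-1}$. Averaging over $u_l$ gives $0$.

Now let $|\xi| = q^{d_t}$, and write $h,g,n$ for $h_t,g_t,n_t$. Then
\[
\xi\cdot\Phi(u) = \sum_{l=1}^{n}\eta_l u_l + \sum_{p=1}^{t}\lambda_p w_p(u)
\]
for some $\eta_l,\lambda_p \in \F$ with $\lambda_t \neq 0$. Fix $u_1,\ldots,u_g$. For each $p \leq t$ this fixes the value of $\psi_p$ and the first factor of every product in $w_p$, because $h_p \leq g_p \leq g$. So $\xi\cdot\Phi(u)$ becomes an affine function of $u_{g+1},\ldots,u_n$. The average of $e_q(\xi\cdot\Phi(u))$ over these variables is zero unless all of their coefficients vanish.

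Let $1 \leq s \leq h$ and $l = n+1-s$, so that $g<l \leq n$. In $w_t$, the coefficient of $u_l$ is $u_s$. In $w_p$ with $p<t$, it is either $0$ or $u_{s-(n-n_p)}$, and $n-n_p \geq 1$. The total coefficient of $u_l$ thus has the form
\[
\lambda_t u_s + (\text{a function of } u_1,\ldots,u_{s-1}).
\]
Setting these coefficients equal to zero for $s=1,\ldots,h$ determines $u_1,\ldots,u_h$ successively. They therefore all vanish with probability $q^{-h}$, and the bound follows.
\end{proof}

\begin{mylem}\label{dimensions}
Suppose that $t/d_t \to 1-\alpha$ and $2h_t/d_t \to \beta$ as $t \to \infty$. Then $\dim_H E = \alpha$, and $\mu$ satisfies both estimates in Theorem \ref{sharpthm} for every $\epsilon>0$.
\end{mylem}
\begin{proof}
Let $F(d)$ be the number of free digits among the first $d$ positions. If $d_t \leq d<d_{t+1}$, then $F(d) = d-t$ and $t/d_{t+1} \leq t/d \leq t/d_t$. So $F(d)/d \to \alpha$. Every check digit is a function of the free digits preceding it. Hence $E$ meets exactly $q^{F(d)}$ balls of radius $q^{-d}$, and each has mass $q^{-F(d)}$. The count gives $\dim_H E \leq \alpha$. The masses give the ball estimate, and with it $\dim_H E \geq \alpha$. The Fourier estimate follows from Lemma \ref{decay}.
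\end{proof}

\subsection{Detecting progressions with few digits}
Set $\theta = (1-c)/c$. Let $k_m$ be the least $k$ for which there is a map $\phi_m : \F^m \to \F^k$ with
\begin{equation}\label{detect}
\phi_m(x-a) - 2\phi_m(x) + \phi_m(x+a) \neq 0 \qquad \text{for all $x$ and all $a \neq 0$},
\end{equation}
and fix such a map with $k=k_m$.

\begin{mylem}\label{rate}
We have $1 \leq k_m \leq m$, and $k_m/m \to \theta$ as $m \to \infty$.
\end{mylem}
\begin{proof}
Squaring each coordinate gives a map satisfying \eqref{detect}, so $k_m \leq m$. The graph of $\phi_m$ is a progression-free subset of $\F^{m+k_m}$ with $q^m$ points. Hence $m \leq c(m+k_m)$, that is, $k_m \geq \theta m>0$.

For the upper bound we use the standard covering by random translates. Let $A \subset \F^m$ be progression-free with $|A| = r(m)$, and let $N$ be the least integer exceeding $(m\ln q)\, q^m/r(m)$. Thus $N = q^{(1-c+o(1))m}$. The expected number of points missed by $N$ independent random translates of $A$ is at most $q^m\exp(-Nr(m)/q^m)<1$. So $\F^m$ can be partitioned into at most $N$ progression-free classes.

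Fix $\epsilon>0$ and let $k = \lceil(\theta+\epsilon)m\rceil$. Then $r(k) = q^{(1-c+c\epsilon+o(1))m} \geq N$ for large $m$. Label the classes by distinct points of a progression-free subset of $\F^k$, and let $\phi(x)$ be the label of the class of $x$. If $\phi(x-a)-2\phi(x)+\phi(x+a)=0$, the three labels must be equal. Then $x-a$, $x$, $x+a$ lie in one class, which forces $a=0$. So $k_m \leq k$ for large $m$.
\end{proof}

\subsection{Avoiding three-term progressions}
\begin{proof}[Proof of Theorem \ref{sharpthm}]
Define $\rho$ by $\alpha = \rho/(\rho+\theta)$. Since $s_q = 2/(2+\theta)$, the assumption $\alpha \geq s_q$ says that $\rho \geq 2$. Also,
\[
1-\alpha = \frac{\theta}{\rho+\theta}, \qquad \beta = \frac{2(1-\alpha)}{\theta} = \frac{2}{\rho+\theta}.
\]
Let $M_j = j(j+1)/2$, and cut $u$ into the blocks
\[
u^{[j]} = (u_{M_{j-1}+1},\ldots,u_{M_j}) \in \F^j, \qquad j \geq 1.
\]
List the pairs $(j,i)$ with $1 \leq i \leq k_j$ in lexicographic order. If $(j,i)$ is the $t$th pair, set
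\[
h_t = M_{j-1}, \qquad g_t = M_j, \qquad n_t = \lceil\rho M_j\rceil + i,
\]
and let $\psi_t$ be the $i$th coordinate of $\phi_j(u^{[j]})$. Since $\rho \geq 2$, we have $g_t+h_t \leq n_t$. We also have $\lceil\rho M_{j+1}\rceil - \lceil\rho M_j\rceil \geq 2(j+1) > k_j$, so $(n_t)$ is strictly increasing. These data therefore define a set $E$ and a measure $\mu$ as above.

By Lemma \ref{rate}, as $j \to \infty$,
\[
t = k_1+\cdots+k_{j-1}+i = (\theta+o(1))M_j,
\]
while $n_t = (\rho+o(1))M_j$ and $h_t = (1+o(1))M_j$. Thus $t/d_t \to 1-\alpha$ and $2h_t/d_t \to \beta$. Lemma \ref{dimensions} gives the Hausdorff dimension of $E$ and both estimates for $\mu$.

It remains to show that $E$ is progression-free. Suppose that $\Phi(u-a)$, $\Phi(u)$, $\Phi(u+a)$ form a progression with $a \neq 0$. Let $j$ be the least index with $a^{[j]} \neq 0$, and let $t$ correspond to a pair $(j,i)$. Then $a_s = 0$ for all $s \leq h_t$. So each product in \eqref{check} has the same first factor at $u-a$, $u$ and $u+a$, and its second difference is zero. It follows that $w_t(u-a)-2w_t(u)+w_t(u+a)$ is the $i$th coordinate of
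\[
\phi_j(u^{[j]}-a^{[j]}) - 2\phi_j(u^{[j]}) + \phi_j(u^{[j]}+a^{[j]}).
\]
By \eqref{detect}, this coordinate is nonzero for some $i$. The three points then fail to be in progression at position $d_t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Suppose $\dim_F E>s_q$. Then $E$ supports a probability measure satisfying condition 2 for some $\beta \in (s_q,1)$. The inequality $\beta>s_q$ is equivalent to $\beta>\frac{2c}{1-c}(1-\beta)$, so \eqref{critical} holds for some $\alpha<\beta$. Lemma \ref{decayball} and Theorem \ref{mainthm} now give a progression.

For the second statement, take $\alpha = s_q$ in Theorem \ref{sharpthm}. Then $\beta = s_q$, and $s_q \leq \dim_F E \leq \dim_H E = s_q$.
\end{proof}

\subsection{Avoiding four-term progressions}
Quadratic functions have small Fourier coefficients but are invisible to third differences. This is the familiar reason why Fourier analysis does not control four-term progressions \cite{Gowers}, and it lets us use very few check digits.

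\begin{proof}[Proof of Theorem \ref{fourthm}]
Take $h_t = g_t = t^2$, $n_t = 2t^2$ and $\psi_t = u_t^3$. Then $t/d_t \to 0$ and $2h_t/d_t \to 1$, so $\dim_F E = 1$ by Lemma \ref{dimensions}. Suppose that the points $\Phi(u+ja)$, $0 \leq j \leq 3$, form a progression. Then for every $t$,
\[
0 = w_t(u+3a) - 3w_t(u+2a) + 3w_t(u+a) - w_t(u) = 6a_t^3.
\]
Since $q \geq 5$, we conclude that $a=0$.
\end{proof}

\section{Concluding Remarks}
The two conditions in Theorem \ref{mainthm} must concern the same measure. Taking $h_t=0$, $g_t=t$, $n_t=t^2$ and $\psi_t=u_t^2$ in Section \ref{construction} gives a progression-free set $E_1$ of Hausdorff dimension $1$. Let $E_0$ be the Salem set of Corollary \ref{threshold}. Since $\{0,1\} \subset \F$ is progression-free, so is $(\{0\}\times E_0) \cup (\{1\}\times E_1)$. This set has Hausdorff dimension $1$ and Fourier dimension $s_q$.

Corollary \ref{threshold} leaves no gap as far as Fourier dimension is concerned. There is a finer question that we have not settled: does Theorem \ref{mainthm} remain true, for $\alpha<1$, when equality holds in \eqref{critical}? Theorem \ref{sharpthm} loses an $\epsilon$ in the exponents, so it does not answer this.

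The answer is yes if $\inf_k r(k)q^{-ck} = 0$. To see this, note that $\gamma>0$ still holds, because $c \geq 2/3$. Given $\epsilon>0$, choose a large $k$ with $r(k) \leq \epsilon q^{ck}$, and let $d$ be the largest integer with $\delta_d q^k \geq 2r(k)$. Then $\delta_d \leq 2q\epsilon\, q^{-(1-c)k}$, and the first part of Lemma \ref{Varnavides} gives
\[
T(f) \geq \tfrac12 (2q\epsilon)^{-\frac{1}{1-c}}\,\delta_d^{1+\frac{1}{1-c}}.
\]
For small $\epsilon$, this allows us to take $A_1>A_2$ in \eqref{final} at the scale $d$, which produces a progression. Hametner and Tyrrell \cite{HT} have shown that $r(k)<q^{ck}$ for every $k$ when $q=3$, but we do not know whether the infimum is zero.

\begin{thebibliography}{99}
\bibitem{EG} J. S. Ellenberg and D. Gijswijt, On large subsets of $\mathbb{F}_q^n$ with no three-term arithmetic progression, \emph{Ann. of Math.} (2) 185 (2017), 339--343.
\bibitem{ER} C. Elsholtz and A. Roth, A tower of reducible sets and new lower bounds for three-term progression-free sets in $\mathbb{F}_p^n$ and in the integers, arXiv:2611.40206.
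\bibitem{FL} J. Fox and L. M. Lov\'asz, A tight bound for Green's arithmetic triangle removal lemma in vector spaces, \emph{Adv. Math.} 321 (2017), 287--297.
\bibitem{Fraser18} R. Fraser, Large subsets of local fields not containing configurations, arXiv:1612.08231.
\bibitem{Fraser} R. Fraser, Three-term arithmetic progressions in subsets of $\mathbb{F}_q^{\infty}$ of large Fourier dimension, \emph{Ann. Fenn. Math.} 46 (2021). References here are to arXiv:2002.06091.
\bibitem{Gowers} W. T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, \emph{Geom. Funct. Anal.} 8 (1998), 529--551.
\bibitem{HT} P. Hametner and F. Tyrrell, Beating product constructions for linear equations over finite fields, arXiv:2606.12194.
\bibitem{Keleti} T. Keleti, A 1-dimensional subset of the reals that intersects each of its translates in at most a single point, \emph{Real Anal. Exchange} 24 (1998/99), 843--844.
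\bibitem{LP} I. \L aba and M. Pramanik, Arithmetic progressions in sets of fractional dimension, \emph{Geom. Funct. Anal.} 19 (2009), 429--456.
\bibitem{Lu} Z. Lu, A constructive lower bound for the growth constant of ternary cap sets, arXiv:2611.30110.
\bibitem{PRN} C. Pohoata and O. Roche-Newton, Four-term progression free sets with three-term progressions in all large subsets, arXiv:1905.08457.
\bibitem{Shmerkin} P. Shmerkin, Salem sets with no arithmetic progressions, \emph{Int. Math. Res. Not.} (2017), 1929--1941.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{Tyrrell} F. Tyrrell, New lower bounds for cap sets, \emph{Discrete Anal.} 2023:20.
\end{thebibliography}
\end{document}
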